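\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}

\title{Class numbers, unit fractions\\ and the peaks of the $1/f$ noise of an electron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Summary.}
The degeneracy of the levels of a cubic box is $r_3(n)$, the number of representations of $n$ as a sum of three squares. Planat observed numerically that its average over $H$ consecutive levels fluctuates with a $1/f$ spectrum. We first prove this law and find its constant. We then determine the amplitude of the noise. In almost every record of $T$ levels, in an explicit range of the parameters, the highest peak of the relative fluctuation is
\[
H^{-1}\exp\Big((2+o(1))\frac{\sqrt{\log T}}{\log\log T}\Big).
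\]
A Gaussian noise with the same spectrum stays below a constant times $H^{-1}\sqrt{\log H\log T}$. We also obtain the tail of the distribution, and the local oscillation of the error term in the sphere problem. The main step is the upper bound. It follows from a sharp count of the solutions of an equation in unit fractions with a growing number of terms. All results are unconditional.

\medskip
\noindent\textbf{Keywords:} $1/f$ noise, sums of three squares, class numbers, extreme values, unit fractions

\section{Introduction to Noise in the Spectrum of a Cubic Box}

A free electron in a periodic cubic box has energies $n\,\delta E$, and the level $n$ has orbital degeneracy $r_3(n)$. Gauss expressed this number through class numbers of imaginary quadratic fields. Its mean is $2\pi\sqrt n$, and the departure from the mean has been measured in several ways.

The oldest measure is the error term of the sphere problem,
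\[
P_3(x)=\sum_{0\le n\le x}r_3(n)-\tfrac43\pi x^{3/2}.
\]
Its mean square is of order $x\log x$ \cite{Jar,BD}. It reaches the order $\sqrt{x\log x}$ with both signs, by the work of Szeg\H o and Tsang \cite{Tsa}. The known upper bounds are larger by a power of $x$. After Chamizo and Iwaniec \cite{CI}, Heath-Brown \cite{HB} obtained $O(x^{21/32+\varepsilon})$. Bellotti and Kerr \cite{BK} recently obtained $O(x^{55/84+\varepsilon})$, and a slightly smaller exponent from an announced zero-free half-plane for $L$-functions.

A second measure is the power spectrum. Put
\begin{equation}\label{eps}
\varrho(n)=\frac{r_3(n)}{2\pi\sqrt n},\qquad
\epsilon_H(n)=\frac1H\sum_{h=1}^H\varrho(n+h)-1 .
\end{equation}
Apart from an end point and the slow variation of $\sqrt n$, this is the relative fluctuation of the density of states studied by Planat \cite{Pla}, whose window $\delta p$ is our $H$. He computed its spectrum and found a $1/f$ shape, without proof. A similar law has been observed for chaotic quantum spectra \cite{Rel}.

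A third measure is the height of the peaks in a finite record. For Gaussian $1/f$ noise the maximum grows like the logarithm of the length of the record \cite{FB}. Fyodorov, Hiary and Keating \cite{FHK} proposed the same behaviour for an arithmetical signal, the logarithm of the zeta function. For $H\epsilon_H$ the mean square bounds the maximum of $T$ typical consecutive values only by about $\sqrt{T\log H}$. We know of no earlier determination of its true size.

In this paper we prove the $1/f$ law (Theorem \ref{spec}) and settle the question of the peaks (Theorem \ref{main}). Their height is $H^{-1}V^{1+o(1)}$, where $V=\exp(2\sqrt{\log T}/\log\log T)$, so the Gaussian picture fails for the extremes. In particular, if $T\to\infty$ and $\log T\le(\log X)^{2/3-\eta}$, then almost all integers $x\le X$ satisfy
\begin{equation}\label{osc}
\max_{1\le h\le T}|P_3(x+h)-P_3(x)|=\sqrt x\,\exp\Big((2+o(1))\frac{\sqrt{\log T}}{\log\log T}\Big).
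\end{equation}
Sec.~2 treats the spectrum by classical means. Sec.~3 contains the main new estimate, on sums of unit fractions. Sec.~4 deduces the upper bound for the peaks and shows, using class numbers, that it is attained.

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. The letter $p$ denotes a prime, and $\omega(q)$ counts the prime factors of $q$. A starred sum runs over $-q/2<a\le q/2$ with $(a,q)=1$. Implied constants may depend on parameters declared fixed.

\section{The Power Spectrum of the Density of States}

\subsection{The harmonics of the degeneracy}

The terms of the singular series are
\[
\varrho_q(n)=\sideset{}{^*}\sum_a G(a/q)e(-an/q),\qquad
G(a/q)=\Big(\frac1q\sum_{j=1}^q e(aj^2/q)\Big)^3 .
\]
They are real, and $\varrho_1=1$. The evaluation of Gauss sums gives $|G(a/q)|^2=\kappa(q)q^{-3}$. Here $\kappa(q)$ is $1$, $0$ or $8$ according as $q$ is odd, twice an odd number, or divisible by $4$. Put $\varrho_{\le M}=\sum_{q\le M}\varrho_q$. The almost periodicity of $\varrho$ is known \cite{Pet}, and we need the following quantitative form.

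\begin{lemma}\label{approx}
For $1\le M\le X^{1/10}$ we have $\sum_{n\le X}(\varrho(n)-\varrho_{\le M}(n))^2\ll X/M$.
\end{lemma}

\begin{proof}
Let $B_1=\sum_q\sum_a^*|G(a/q)|^2$, and let $B_1(M)$ be the part with $q\le M$. Then $B_1-B_1(M)\ll1/M$. Choi, Kumchev and Osburn \cite[Sec.~2]{CKO} prove that $\sum_{n\le X}r_3(n)^2=2\pi^2B_1X^2+O(X^{15/8+\varepsilon})$. Hence $\sum_{n\le X}\varrho^2=B_1X+O(X^{9/10})$.

Tiling the ball by cubes of side $q$ gives
\[
\sum_{n\le X}r_3(n)e(an/q)=\tfrac43\pi G(a/q)X^{3/2}+O(qX).
\]
By partial summation, $\sum_{n\le X}\varrho\,\varrho_{\le M}=B_1(M)X+O(X^{1/2}M^{3/2})$. Summing geometric series gives $\sum_{n\le X}\varrho_{\le M}^2=B_1(M)X+O(M^3)$. Now expand the square.
\end{proof}

\subsection{The $1/f$ law and its range}

The power spectrum of $\epsilon_H$ is the measure $\Pi_H$ on $(-\frac12,\frac12]$ defined by
\[
\lim_{X\to\infty}\frac1X\sum_{n\le X}\epsilon_H(n)\epsilon_H(n+j)=\int e(jf)\,d\Pi_H(f).
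\]
By Lemma \ref{approx} it exists and consists of lines. The line at a reduced fraction $a/q\ne0$ carries the power
\begin{equation}\label{line}
\frac{\kappa(q)}{q^3}\,\frac{\sin^2(\pi Ha/q)}{H^2\sin^2(\pi a/q)} .
\end{equation}

\begin{theorem}\label{spec}
Fix $\beta>1$ and $A\ge1$. As $f\to0$, uniformly for $1\le H\le f^{-A}$,
\[
\Pi_H\big((f,\beta f]\big)\sim\frac{8}{21\zeta(3)H^2}\int_f^{\beta f}\sin^2(\pi Ht)\,\frac{dt}t .
\]
If also $Hf\to\infty$, this is asymptotic to the integral over the band of the density
\[
\frac4{21\zeta(3)H^2}\cdot\frac1t .
\]
\end{theorem}

\begin{proof}
Call the integral $I$, so that $I\asymp\min(1,H^2f^2)$. Grouping the lines by their numerator gives
\[
\pi^2H^2\,\Pi_H\big((f,\beta f]\big)\sim\sum_{a\ge1}\frac1{a^2}
\sum_{\substack{a/\beta f\le q<a/f\\(q,a)=1}}\frac{\kappa(q)}q\sin^2\frac{\pi Ha}q .
\]
The inner sum is $O(I)$ uniformly in $a$, so it suffices to evaluate it for fixed $a$. We claim that over each residue class modulo $4a$ the sum of $q^{-1}\sin^2(\pi Ha/q)$ is asymptotic to $I/4a$.

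If $Hf\le f^{-1/2}$, compare the sum with an integral. The maximum and the total variation of the summand are $O_a(fI(1+Hf))=o(I)$.

If $Hf>f^{-1/2}$, choose $j\ge2$ with $f^{3/2}\le Hf^{j+1}\le f^{1/2}$. This $j$ is bounded, and the $j$-th derivative of $Ha/q$ has order $Hf^{j+1}$. Van der Corput's test \cite[Theorem 5.13]{Tit} and partial summation give $\sum q^{-1}e(Ha/q)=o(1)$. Since $I\sim\frac12\log\beta$ in this case, the claim follows.

The mean of $\kappa(q)1_{(q,a)=1}$ is $\frac52\varphi(a)/a$ for odd $a$, and $\varphi(a)/a$ for even $a$. The odd terms make up $6/7$ of the sum $\sum\varphi(a)a^{-3}=\zeta(2)/\zeta(3)$. The right side is therefore asymptotic to $(\frac{15}7+\frac17)I\zeta(2)/\zeta(3)=8\pi^2I/21\zeta(3)$.
\end{proof}

Thus the $1/f$ law holds above the frequency $1/H$, and below it the density is proportional to $f$. The same grouping gives $\Pi_H((f,2f])\ll\min(H^{-2},f^2)$ for all $f$, so the variance of $\epsilon_H$ is $O(H^{-2}\log H)$ for $H\ge2$. By a union bound, the maximum of $T$ values of a Gaussian sequence with spectrum $\Pi_H$ is $O(H^{-1}\sqrt{\log H\log T})$ with probability tending to $1$.

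\section{The High Moments of a Sum of Unit Fractions}

\subsection{The classical approach}

Up to a logarithm, the amplitude of the noise is controlled by the lines with numerator $1$. For a finite set $\mathcal Q$ of positive integers put
\[
F_{\mathcal Q}(x)=\sum_{q\in\mathcal Q}q^{-1/2}e(x/q)\qquad(x\in\Z),
\]
and write $F_M$ when $\mathcal Q$ consists of all $q\le M$. Let $k$ be even, and let $\|F\|_k^k$ denote the mean of $|F|^k$ over a period. Then $\|F_{\mathcal Q}\|_k^k$ is the sum of $(q_1\cdots q_k)^{-1/2}$ over the solutions in $\mathcal Q$ of
\begin{equation}\label{unit}
\sum_{i=1}^k\frac{(-1)^i}{q_i}\in\Z .
\end{equation}
We often use the \emph{majorant principle}, which follows on expanding the $k$-th power: the norm $\|\cdot\|_k$ of a trigonometric polynomial does not decrease when its coefficients are replaced by upper bounds for their moduli.

Equations like (\ref{unit}) were studied by Montgomery and Vaughan \cite{MV1} and by Karatsuba \cite{Kar}, and more recently in \cite{KK,BlK}. The starting point is that, for squarefree $q_i$, a prime dividing one of them must divide at least two. If $w\ge0$ is multiplicative and supported on squarefree numbers, and $jw(p)\le1$ for all $p$, then
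\begin{equation}\label{full}
\sum_{q_1\cdots q_j\ \mathrm{squarefull}}w(q_1)\cdots w(q_j)\le\prod_p\big(1+j^2w(p)^2\big)\le\exp\Big(j^2\sum_pw(p)^2\Big).
\end{equation}
An argument of this kind gives $\log\|F_M\|_k\ll k\log\log M$. The true order is smaller.

\begin{theorem}\label{mom}
Fix $A\ge1$. As $k\to\infty$ through even integers, uniformly for $\log M\le k^A$,
\[
\|F_M\|_k\le\exp\Big(\Big(\frac14+o(1)\Big)\frac{k}{(\log k)^2}\Big).
\]
Equality holds if also $\log M\ge k$.
\end{theorem}

The proof makes two savings. The first gives the right order for $\log\|F_M\|_k$, and the second gives the constant.

\subsection{First saving, from erasing primes}

The congruences contained in (\ref{unit}) make a solution redundant. About half of its primes can be erased from their last position and then recovered.

\begin{lemma}\label{erase}
Let $w\ge0$ be multiplicative and supported on the squarefree products of a finite set of primes. Put $\mu_p=kw(p)$. Then
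\[
\Big\|\sum_qw(q)e(x/q)\Big\|_k^k\le k^{k/2}\prod_p\big(1+2k^{-1/2}\mu_p^2e^{\mu_p}\big).
\]
\end{lemma}

\begin{proof}
Take a solution of (\ref{unit}). For each prime $p$ that occurs, the set $I_p=\{i:p\mid q_i\}$ has at least two elements. Say that $p$ \emph{closes} at $\max I_p$.

List the primes closing at $i$ as $p_1<\dots<p_n$. Call $p_1,p_3,\dots,p_{2\lfloor n/2\rfloor-1}$ \emph{erased}, and the others \emph{kept}. Let $t_i$ be the product of the erased ones and $m_i$ the product of the kept ones. Then $1\le t_i\le m_i$. The \emph{code} of the solution records, for each prime that occurs, whether it is kept or erased. It also records $I_p$ for a kept prime, and $I_p\setminus\{\max I_p\}$ for an erased one.

The code determines the solution. Indeed, suppose that two solutions have the same code and the same $q_1,\dots,q_{i-1}$. The code shows that they have the same $m_i$ and the same $q_i/t_i=v$, and $m_i\mid v$. In both, $m_i$ is coprime to every $q_j$ with $j>i$. Subtracting the two relations (\ref{unit}), we see that
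\[
\frac1{vt_i}-\frac1{vt_i'}=\frac{t_i'-t_i}{vt_it_i'}
\]
has reduced denominator coprime to $m_i$. Hence $m_i\mid t_i'-t_i$, and so $t_i=t_i'$. Induction on $i$ proves the claim.

The kept primes outnumber the erased ones by at most $k$. So the weight of a solution does not decrease if we multiply it by $k^{k/2}$, by $k^{-1/2}$ for each kept prime, and by $k^{1/2}$ for each erased prime. We now sum over all conceivable codes. The prime $p$ contributes the factor
\[
1+k^{-1/2}\sum_{j\ge2}\binom kjw(p)^j+k^{1/2}\sum_{j\ge1}\binom kjw(p)^{j+1}
\le1+2k^{-1/2}\mu_p^2e^{\mu_p}. \qedhere
\]
\end{proof}

For the upper bound in Theorem \ref{mom} we may take $\log M=k^A$. Put
\[
\ell=\log k,\quad\lambda=\log\ell,\quad K=k/\ell^2,\quad\tau=e^{\lambda^2},\quad z=k^2/\ell^3,\quad y=\tau^2k^2 .
\]
Factors $e^{o(K)}$ in the norm are harmless. We make three reductions.

\emph{Small and repeated primes.} Write $q=dq'$, where $q'$ is the product of the primes $p>z$ that divide $q$ exactly once. Then
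\[
\sum_dd^{-1/2}\le\prod_{p\le z}(1-p^{-1/2})^{-1}\prod_{p\le M}\big(1+O(1/p)\big)=e^{o(K)} .
\]
For fixed $d$, a solution of (\ref{unit}) in the $dq_i'$ is also a solution in the $q_i'$. By the triangle inequality, $\|F_M\|_k\le e^{o(K)}\|F_{\mathcal Q}\|_k$, where $\mathcal Q$ consists of all squarefree products of primes in $(z,M]$.

\emph{Denominators with many primes.} Write $q\in\mathcal Q$ as $su$, where the primes of $s$ are at most $y$ and those of $u$ exceed $y$. Apply Lemma \ref{erase} with $w(q)=e^{\omega(s)}\tau^{\omega(u)}q^{-1/2}$.

If $\mu_p\le\ell/4$, which includes all $p>y$, the factor at $p$ has logarithm at most $2\tau^2k^{7/4}/p$. The sum of these terms over $p\le M$ is $o(kK)$. Otherwise $p\ll k^2/\ell^2$, and the logarithm is at most $2\mu_p$. These terms sum to $O(kK)$. Hence
\[
\Big\|\sum_{q\in\mathcal Q}w(q)e(x/q)\Big\|_k\le e^{CK}
\]
for some constant $C$. By the majorant principle, the $q$ with $\omega(s)>CK$ or $\omega(u)>CK/\lambda^2$ contribute at most $1$ to $\|F_{\mathcal Q}\|_k$. We discard them.

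\emph{Large primes.} Let $\mathcal S$ be the set of products of at most $CK$ distinct primes in $(z,y]$. In (\ref{unit}), fix $u_1,\dots,u_k$ and multiply by their product. This gives $\sum c_i/s_i\in\Z$, with integers $c_i$ free of primes in $(z,y]$. The solutions of this relation have total weight equal to the mean of $\prod_iF_{\mathcal S}(c_ix)$. By H\"older's inequality this is at most $\|F_{\mathcal S}\|_k^k$.

The product $u_1\cdots u_k$ is squarefull, and $\omega(u_i)\le CK/\lambda^2$. So (\ref{full}), with $w(p)=\ell^{-2}p^{-1/2}$, gives
\[
\sum_{u_1,\dots,u_k}(u_1\cdots u_k)^{-1/2}\le\ell^{\,2kCK/\lambda^2}\exp\Big(\frac{k^2}{\ell^4}\sum_{p\le M}\frac1p\Big)=e^{o(kK)} .
\]
Since $\|F_{\mathcal S}\|_k\ge1$, the three reductions show that
\begin{equation}\label{red}
\|F_M\|_k\le e^{o(K)}\|F_{\mathcal S}\|_k .
\end{equation}
All the remaining primes have size $k^{2+o(1)}$.

\subsection{Second saving, from Kloosterman sums}

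We use Bourgain's multilinear estimate \cite{Bou}, as stated in \cite[Lemma 1]{BG}, with $\gamma=1/10$.

\begin{quote}
There are absolute constants $D\in\mathbb N$, $0<\varepsilon<1$ and $c>0$ with the following property. Let $\mathcal A_1,\dots,\mathcal A_D\subset\Z/m\Z$ satisfy $|\mathcal A_j|>m^{1/10}$. Suppose that, for every $m_1\mid m$ with $m_1>m^\varepsilon$, each class modulo $m_1$ contains fewer than $m_1^{-1/10}|\mathcal A_j|$ elements of $\mathcal A_j$. Then, for $(\xi,m)=1$,
\[
\sum_{x_1\in\mathcal A_1}\cdots\sum_{x_D\in\mathcal A_D}e(\xi x_1\cdots x_D/m)\ll m^{-c}|\mathcal A_1|\cdots|\mathcal A_D| .
\]
\end{quote}

We need a version for measures. Let $\sigma_1,\dots,\sigma_D$ be nonnegative measures on $\Z/m\Z$ of mass at most $1$. Suppose that each gives mass at most $m_1^{-1/5}$ to every class modulo $m_1$, for all $m_1\mid m$ with $m_1>m^\varepsilon$. Then, with an absolute $c'>0$,
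\begin{equation}\label{meas}
\sum_{x_1,\dots,x_D}\sigma_1(x_1)\cdots\sigma_D(x_D)e(\xi x_1\cdots x_D/m)\ll m^{-c'} .
\end{equation}
To see this, write $\sigma_j=\int_0^11_{\mathcal A(v)}\,dv$ with $\mathcal A(v)=\{x:\sigma_j(x)>v\}$. If $v|\mathcal A(v)|>m^{-\varepsilon/10}$, a class modulo $m_1$ contains at most $m_1^{-1/5}/v<m_1^{-1/10}|\mathcal A(v)|$ elements of $\mathcal A(v)$. Taking $m_1=m$ also gives $|\mathcal A(v)|>m^{1/10}$. So Bourgain's hypotheses hold for these $v$. The other $v$ carry mass at most $\int_0^1\min(m,m^{-\varepsilon/10}/v)\,dv\ll m^{-\varepsilon/10}\log m$. This proves (\ref{meas}).

Put $\theta=\tau^{-2}$ and $\nu=\lfloor K/\lambda^4\rfloor$. Since $\theta\sum_{p\le y}p^{-1/2}\le2k/\tau=o(K)$, we have
\begin{equation}\label{B}
1\le B:=\sum_{s\in\mathcal S,\ \omega(s)\le D\nu}s^{-1/2}\le\theta^{-D\nu}\prod_{p\le y}(1+\theta p^{-1/2})=e^{o(K)} .
\end{equation}
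Thus the $s$ with $\omega(s)\le D\nu$ are harmless. Classify the others by the primes $y_1<\dots<y_D$, where $y_j$ is the $(j\nu)$-th smallest prime factor of $s$. There are at most $y^D=e^{o(K)}$ classes.

Fix a class and put $y_0=z$. Its members have the form $s=t_1\cdots t_Dm$. Here $t_j$ lies in the set $\mathcal T_j$ of products of $\nu$ distinct primes in $(y_{j-1},y_j]$. The factor $m$ lies in the set $\mathcal M$ of products of at most $CK$ distinct primes in $(y_D,y]$.

Write $t=t_1\cdots t_D$, and let $\bar t$ be its inverse modulo $m$. Then $1/tm$ differs from $\bar t/m$ by a fraction with denominator $t$. Every $t$ is coprime to every $m$, so (\ref{unit}) implies the same relation for the fractions $\bar t/m$. The norm of the sum over our class is therefore at most $\|\widetilde F\|_k$, where
\[
\widetilde F(x)=\sum_{m\in\mathcal M}m^{-1/2}S(x,m),\qquad
S(x,m)=\sum_{t_1\in\mathcal T_1}\cdots\sum_{t_D\in\mathcal T_D}t^{-1/2}e(x\bar t/m).
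\]
We estimate $S$ by Karatsuba's amplification followed by (\ref{meas}). This combination is due to Bourgain and Garaev \cite{BG}.

\begin{lemma}\label{kloo}
If $k$ is large, $m\in\mathcal M$ and $(\xi,m)=1$, then $|S(\xi,m)|\le B^D\theta^{\,\omega(m)-K/\lambda^3}$.
\end{lemma}

\begin{proof}
Put $n=\omega(m)$. The bound is trivial for $n\le K/\lambda^3$, so assume that $n>K/\lambda^3$.

Let $\alpha_j$ be the measure on $\Z/m\Z$ that places the mass $B^{-1}t_j^{-1/2}$ at $\bar t_j$, for each $t_j\in\mathcal T_j$. Its total mass is at most $1$. Let $\check\alpha_j(x)=\alpha_j(-x)$, and put
\[
r=\lceil CK/\nu\rceil\ll\lambda^4,\qquad\sigma_j=(\alpha_j*\check\alpha_j)^{*r}.
\]
Apply H\"older's inequality with exponent $2r$ to each variable in turn. This shows that $|B^{-D}S(\xi,m)|^{(2r)^D}$ is at most the left side of (\ref{meas}).

We check the hypothesis of (\ref{meas}). Let $m_1\mid m$ with $m_1>m^\varepsilon$, and put
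\[
g=\Big\lfloor\frac{\log m_1}{2\nu\log y}\Big\rfloor .
\]
Then $\lambda\ll g\le r$, and $g\nu\sim(\log m_1)/4\ell$. Suppose that $v_1,\dots,v_{2g}\in\mathcal T_j$ and $\sum(-1)^i\bar v_i\equiv0\pmod{m_1}$. The integer $v_1\cdots v_{2g}\sum(-1)^i/v_i$ is divisible by $m_1$. Its modulus is at most $gy^{(2g-1)\nu}<m_1$, so it vanishes. Hence $v_1\cdots v_{2g}$ is squarefull.

Apply (\ref{full}) with $w(p)=\sqrt{\nu/gp}$ for $z<p\le y$. This is allowed because $4g\nu\le z$. Since $\sum_{z<p\le y}1/p=o(1)$ and $\nu/g=k^{1+o(1)}$, these tuples have total weight
\[
\sum(v_1\cdots v_{2g})^{-1/2}\le(g/\nu)^{g\nu}e^{g\nu}=m_1^{-1/4+o(1)}\le m_1^{-1/5}.
\]
So $(\alpha_j*\check\alpha_j)^{*g}$ gives mass at most $m_1^{-1/5}$ to the class $0$ modulo $m_1$. By the Cauchy--Schwarz inequality it gives no more to any other class. Further convolutions preserve this bound, so it holds for $\sigma_j$.

Now (\ref{meas}) and $\log m\ge n\ell$ give
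\[
|B^{-D}S(\xi,m)|\le\exp\big(-c''n\ell/\lambda^{4D}\big)\le\exp(-2\lambda^2n)=\theta^n,
\]
with $c''>0$ independent of $k$.
\end{proof}

\subsection{The constant $1/4$}

For any integer $x$, apply Lemma \ref{kloo} to the modulus $m/(m,x)$. A prime of $m$ gains the factor $\theta$ unless it divides $x$. Since $\theta^{-K/\lambda^3}=e^{o(K)}$, we obtain from (\ref{B}) the pointwise bound
\[
|\widetilde F(x)|\le e^{o(K)}\prod_{p\le y,\ p\mid x}(1+p^{-1/2}).
\]
Averaging the $k$-th power over $x$ gives
\begin{equation}\label{prod}
\|\widetilde F\|_k^k\le e^{o(kK)}\prod_{p\le y}\Big(1+\frac{e^{k/\sqrt p}}p\Big).
\end{equation}
Define $Y_0$ by $\sqrt{Y_0}\log Y_0=k$, so that $Y_0\sim kK/4$. By the prime number theorem, the primes $p\le Y_0$ contribute at most
\[
\sum_{p\le Y_0}\Big(\frac k{\sqrt p}-\log p+\log2\Big)=(1+o(1))Y_0
\]
to the logarithm of the product. Each prime in $(Y_0,4Y_0]$ contributes at most $\log2$, and each larger prime at most $\sqrt{Y_0}/p$. These add up to $o(Y_0)$. Together with (\ref{red}), (\ref{B}) and (\ref{prod}), this proves the upper bound in Theorem \ref{mom}.

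For the lower bound, let $Y$ be large and put
\begin{equation}\label{NW}
\begin{gathered}
N_0=\prod_{2<p\le Y}p=e^{(1+o(1))Y},\qquad Q=e^{6\sqrt Y},\\
W=\sum_{q\mid N_0}q^{-1/2}=\exp\Big((2+o(1))\frac{\sqrt Y}{\log Y}\Big).
\end{gathered}
\end{equation}
Since $2e<6$, Rankin's method gives
\begin{equation}\label{rank}
\sum_{q\mid N_0,\ q>Q}q^{-1/2}\le Q^{-1/\log Y}\prod_{p\le Y}(1+ep^{-1/2})\le1 .
\end{equation}
Take $Y=Y_0$. If $\log M\ge k$, then $Q\le M$, and the mean of $F_M$ over the multiples of $N_0$ is at least $W-1$. Hence $\|F_M\|_k^k\ge(W-1)^k/N_0=e^{(1+o(1))Y_0}$. Theorem \ref{mom} is proved.

\section{The Peaks of the Noise}

\subsection{The law of the peaks}

\begin{theorem}\label{main}
Fix $A\ge1$ and $\delta>0$. Let $T\to\infty$ through integers, and put
\[
\LL=\log T,\qquad V=\exp\big(2\sqrt{\LL}/\log\LL\big).
\]
Let $H$ and $X$ be integers with
\begin{equation}\label{range}
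7\sqrt{\LL}\le\log H\le\LL^A,\qquad\log X\ge\sqrt{\LL}\,(\log\LL)^2\log(HT).
\end{equation}
\begin{enumerate}
\item[(i)] The proportion of integers $n\le X$ with $H|\epsilon_H(n)|>V$ is
\[
T^{-1+o(1)}=\exp\big(-(1+o(1))(\log V\log\log V)^2\big).
\]
\item[(ii)] For all but $o(X)$ integers $x\le X$,
\[
V^{1-\delta}\le\max_{x<n\le x+T}H|\epsilon_H(n)|\le V^{1+\delta}.
\]
\end{enumerate}
\end{theorem}

Write $E_H=H\epsilon_H$. We prove two statements for each fixed $0<\gamma\le1.1$.
\begin{enumerate}
\item[(U)] At most $XT^{-\gamma^2+o(1)}$ integers $n\le2X$ have $|E_H(n)|>V^\gamma$.
\item[(L)] There is $T_0=T^{\gamma^2+o(1)}$ such that, for all but $o(X)$ integers $x\le X$, the interval $(x,x+T_0]$ contains an $n$ with $|E_H(n)|\ge V^{\gamma-o(1)}$.
\end{enumerate}
Part (i) follows from (U) with $\gamma=1$ and from (L) with $\gamma$ decreasing to $1$. For part (ii) we may assume that $\delta\le0.1$. We then use (U) with $\gamma=1+\delta$ and a union bound, and (L) with $\gamma=1-\delta/2$.

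Throughout, put $M=(HT)^4$. Lemma \ref{approx} applies because of (\ref{range}). For $q\ge2$ define the real function
\[
\Phi_q(n)=\sideset{}{^*}\sum_a\frac{G(a/q)}{1-e(a/q)}\,e(-an/q).
\]
It has mean zero, and $\Phi_q(n)-\Phi_q(n-1)=\varrho_q(n)$. Its coefficients are $O(1/|a|\sqrt q)$, so $\Phi_q\ll q^{-1/2}\log q$.

\subsection{The upper bound from unit fractions}

Put $\Phi=\sum_{2\le q\le M}\Phi_q$. For $1\le h\le H$,
\begin{equation}\label{dec}
E_h(n)=\Phi(n+h)-\Phi(n)+O\Big(\sum_{j=1}^H|\varrho-\varrho_{\le M}|(n+j)\Big).
\end{equation}
By Lemma \ref{approx}, the last sum has mean square $O(H^2/M)$. It exceeds $1$ for only $O(XT^{-4})$ integers $n\le2X$.

Let $k$ be an even integer with $k\sim\gamma\sqrt{\LL}\log\LL$. Group the terms of $\Phi$ by their numerator $a$. Multiplication by $a$ permutes the residues to any modulus coprime to $a$. So the majorant principle and the triangle inequality give
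\[
\|\Phi\|_k\ll\sum_{1\le a\le M}\frac1a\Big\|\sum_{q\le M,\ (q,a)=1}q^{-1/2}e(ax/q)\Big\|_k\ll(\log M)\|F_M\|_k .
\]
Here $\log M\le k^{2A}$ and $k^2/4(\log k)^2\sim\gamma^2\LL$. Theorem \ref{mom} gives $\|\Phi\|_k^k\le T^{\gamma^2+o(1)}$.

The frequencies of $\Phi^k$ have denominators at most $M^k$. The moduli of the coefficients of $\Phi$ sum to at most $M$. By (\ref{range}) we have $M^{2k}\le X$, and hence
\[
\sum_{n\le3X}\Phi(n)^k=3X\|\Phi\|_k^k+O(M^{2k})\le XT^{\gamma^2+o(1)} .
\]
As $(V^\gamma/3)^k=T^{2\gamma^2+o(1)}$, it follows that
\begin{equation}\label{tail}
\#\{n\le3X:|\Phi(n)|>V^\gamma/3\}\le XT^{-\gamma^2+o(1)} .
\end{equation}
With (\ref{dec}) this proves (U).

\subsection{The lower bound from class numbers}

We average over an arithmetic progression, a method that goes back to Erd\H os and Shapiro \cite{ES} and was applied to ellipsoids in \cite{AP}. Use (\ref{NW}) with $Y=\gamma^2\LL$. Then $W=V^{\gamma+o(1)}=Q^{o(1)}$, and $Q\le H$ by (\ref{range}).

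\emph{A large value at the origin.} For odd squarefree $q>1$, the evaluation of Gauss sums gives $\varrho_q(n)=q^{-1}\big(\frac{-n}q\big)$. Since $\Phi_q$ has mean zero, Dirichlet's class number formula gives
\[
\Phi_q(0)=\frac1{q^2}\sum_{j=1}^{q-1}j\Big(\frac{-j}q\Big)=
\begin{cases}
L(1,\chi_{-q})/\pi\sqrt q&\text{if }q\equiv3\pmod4,\\
0&\text{if }q\equiv1\pmod4 .
\end{cases}
\]
For $q\equiv3\pmod4$ and $q>3$, this is the class number of $\mathbb Q(\sqrt{-q})$ divided by $q$.

The function $\Phi_q$ is invisible to the window when $q\mid H$, so we introduce an auxiliary prime. Put $P=\lceil\LL^{A+3}\rceil$. For a prime $p_0\in(P,2P]$ let
\[
\Psi=\sum_{q\mid N_0}\Phi_{qp_0}.
\]
By Page's theorem, all primitive real characters of conductor at most $2PQ$, with at most one exception, satisfy $L(1,\chi)\gg1/\log(2PQ)\gg\LL^{-1/2}$ \cite[Theorem 11.4, Corollary 11.10]{MV2}. Each odd class modulo $4$ carries weight $\gg W$ in the sum defining $W$, as one sees on multiplying or dividing $q$ by $3$. With (\ref{rank}) we obtain
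\begin{equation}\label{psi}
\Psi(0)\gg W(P\LL)^{-1/2}.
\end{equation}

\emph{A large increment.} Consider the mean of $\Psi(jH)$ over $1\le j\le P^2$. By (\ref{rank}), the terms with $q>Q$ contribute $O(\LL)$.

For $q\le Q$ and $1\le a\le qP$, let $m\ge1$ be an integer nearest to $aH/q$. If $p_0\nmid m$, then $\|aH/qp_0\|\ge1/2p_0$, and the mean of $e(\pm jaH/qp_0)$ is $O(1/P)$. The integer $m\le PH+1$ has $O(\LL^A)$ prime factors, so $p_0\mid m$ for only a proportion $O(\LL^{-2})$ of the primes $p_0$. Also $\sum_{a\le qP}1/a\ll\sqrt{\LL}$. Averaging over $p_0$, we find a choice for which
\[
\frac1{P^2}\sum_{j\le P^2}\Psi(jH)\ll WP^{-1/2}\LL^{-3/2}+\LL=o(\Psi(0)).
\]
Some $j\le P^2$ then has $\Psi(jH)\le\Psi(0)/2$. Hence some integer $b$ has $|\Psi(b+H)-\Psi(b)|\ge\Psi(0)/2P^2$.

For odd squarefree $N$ put
\[
\Phi^N=\sum_{q\mid N,\ q>1}\Phi_q,\qquad\varrho^N=\sum_{q\mid N}\varrho_q,\qquad\Delta(n)=\Phi^N(n+H)-\Phi^N(n).
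\]
We have $\Psi=\Phi^{N_0p_0}-\Phi^{N_0}$. By (\ref{psi}), one of the choices $N=N_0$ and $N=N_0p_0$ gives $|\Delta(b)|\ge W^{1-o(1)}$. Fix this $N$.

The mean of $\Phi^N$ over any $\lfloor Q^2\rfloor$ consecutive integers is $O(\LL)$. Indeed, the terms with $q\le2PQ$ have mean zero and period $q$, so they contribute $O(\LL WP/Q)=o(1)$. The others are covered by (\ref{rank}). So there is an integer $1\le i\le Q^2$ with
\begin{equation}\label{big}
|\Delta(b)-\Delta(b+i)|\ge W^{1-o(1)} .
\end{equation}

\emph{Passage to a finite record.} Put $J=\lceil Q^3\rceil$ and $T_0=JN+i=T^{\gamma^2+o(1)}$. Define
\begin{align*}
Z(n)&=E_H(n)-E_H(n+i)=\sum_{h=1}^i\big(\varrho(n+h)-\varrho(n+H+h)\big),\\
R(n)&=\frac1J\sum_{j=0}^{J-1}\varrho_{\le M}(n+jN)-\varrho^N(n).
\end{align*}
Let $n_x$ be the least integer above $x$ that is congruent to $b$ modulo $N$. Then
\begin{align}
\frac1J\sum_{j=0}^{J-1}Z(n_x+jN)={}&\Delta(b)-\Delta(b+i)+\sum_{h=1}^i\big(R(n_x+h)-R(n_x+H+h)\big)\notag\\
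&+O\Big(\sum_{x<n\le x+T_0+H}|\varrho-\varrho_{\le M}|(n)\Big).\label{avg}
\end{align}
By Lemma \ref{approx}, the last term has mean $O((T_0+H)M^{-1/2})=o(1)$ over $x\le X$.

To estimate $R$, fix any integer $n_0$. Since $N\le M$, the terms with $q\mid N$ cancel in $R$. So $m\mapsto R(n_0+Nm)$ is a trigonometric polynomial whose frequencies are reduced fractions $a'/q'$ with $2\le q'\le M$. Such a frequency comes from fractions $a/q$ with $q=dq'$ and $d=(q,N)$. For each $d\mid N$ there are at most $d$ of these. Its coefficient is therefore
\[
\ll\sum_{d\mid N}d\,(dq')^{-3/2}\frac1{J\|a'/q'\|}\ll\frac W{Jq'^{3/2}\|a'/q'\|}.
\]
The squares of the coefficients sum to $O(W^2J^{-2}\log M)$.

As $x$ runs up to $X$, we have $n_x=b+Nm$, where $m$ runs through $O(X/N)$ consecutive integers and takes each value at most $N$ times. Since $X/N\ge M^2$, the large sieve shows that each term $R$ in (\ref{avg}) has mean square $O(W^2J^{-2}\log M)$ over $x\le X$. The sum over $h$ thus has mean modulus $O(iW\sqrt{\log M}/J)=o(1)$.

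By (\ref{big}), the left side of (\ref{avg}) has modulus at least $W^{1-o(1)}$ for all but $o(X)$ integers $x\le X$. It involves only values $E_H(n)$ with $x<n\le x+T_0$. This proves (L), and with it Theorem \ref{main}.

\subsection{The sphere problem in short intervals}

\begin{corollary}
Fix $\eta>0$. Let $T\to\infty$ with $\log T\le(\log X)^{2/3-\eta}$. Then (\ref{osc}) holds for all but $o(X)$ integers $x\le X$.
\end{corollary}

\begin{proof}
We may assume that $x\ge\sqrt X$. Since $\varrho(n)\ll n^{1/2}$ and $T=X^{o(1)}$, we have, uniformly for $h\le T$,
\[
P_3(x+h)-P_3(x)=2\pi\sqrt x\,\big(E_h(x)+o(1)\big).
\]
Condition (\ref{range}) holds with $H=T$. For the upper bound, use (\ref{dec}) and apply (\ref{tail}), with $\gamma=1+\delta$, to the $T+1$ values $\Phi(x),\dots,\Phi(x+T)$. For the lower bound, apply Theorem \ref{main}(ii) with both $T$ and $H$ replaced by $\lfloor T/2\rfloor$. Then use $E_H(n)=E_{n-x+H}(x)-E_{n-x}(x)$. Finally, let $\delta$ tend slowly to $0$.
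\end{proof}

\section{Concluding Remarks}

The density of states of a cubic box has a true $1/f$ spectrum above the frequency set by the averaging window. Its extremes, however, are far above those of a Gaussian noise with that spectrum. Many lines with smooth denominators can come into phase, with amplitudes given by class numbers. Theorem \ref{mom} shows that no other mechanism gives higher peaks in a typical record, even in the constant in the exponent.

The results concern almost all records, and records that are short compared with the energy. The restriction (\ref{range}) comes from transferring a moment of order about $\sqrt{\log T}\log\log T$ to the integers up to $X$. We obtain no new upper bound for $P_3(x)$ that is valid at every $x$.

\end{document}
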